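\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}
\usepackage{cleveref}
\numberwithin{equation}{section}

\newcommand{\orho}{\overline{\rho}}
\newcommand{\ou}{\overline{u}}
\newcommand{\oz}{\overline{z}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\nv}{\mathbf{n}}
\newcommand{\tv}{\boldsymbol{\tau}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\Oreg}{\mathcal{O}_{\mathrm{r}}}
\newcommand{\fit}{\mathrm{f}}

\title[Existence and corrected jump conditions for oblique DSWs]{Existence and corrected jump conditions for oblique dispersive shock waves in nonlinear Schr\"odinger flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Steady supersonic nonlinear Schr\"odinger flow turns a compressive corner through an oblique dispersive shock wave (DSW). Away from integrable limits, this wave has been described by DSW fitting, which assumes that the Whitham equations have a suitable simple wave solution and predicts its locus and two edge angles. Here the full Whitham equations are reduced to an explicit symmetric eigenvalue problem, and the simple wave is proved to exist. The proof covers weak DSWs at every supersonic Mach number and finite amplitude DSWs at large, finite Mach number. Throughout this range, none of the three fitted relations is exact. The Riemann invariant that fitting holds constant strictly increases across the DSW, and both edge angles are strictly smaller than predicted. The leading corrections are found explicitly. For weak DSWs, they are of fourth order in the corner angle for the locus and of third order for the edges.
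\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In Whitham modulation theory \cite{whitham}, a dispersive shock wave (DSW) is a self-similar solution of the modulation equations that joins a wave of zero amplitude to a solitary wave \cite{gp,review}. For integrable equations, Riemann invariants deliver this solution in closed form. Without them, neither its existence nor the states that it connects are evident. A basic example is steady supersonic flow past a corner for the two-dimensional defocusing nonlinear Schr\"odinger (NLS) equation, a model of superfluids and of light in nonlinear media. Hoefer, El, and Kamchatnov \cite{hek} described the resulting oblique DSW by the fitting method. In this article, we construct the oblique DSW from the full modulation equations and determine the error in each of their three relations.

\subsection{DSW Fitting}

El's fitting method \cite{el} takes the existence of the simple wave as a hypothesis and adds two rules. The first, due to Gurevich and Meshcherkin \cite{gm}, is that one dispersionless Riemann invariant has the same value on both sides of the DSW. This gives the DSW locus. The second is that each edge is located by integrating an ordinary differential equation (ODE) built from the linear dispersion relation or its conjugate. Both rules reproduce the known integrable cases and compare well with simulations in many others. To test them analytically, one must follow the modulation solution through the interior of the DSW and up to both edges, where pairs of characteristics merge.

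\subsection{Previous Results}

Oblique DSWs were first found through reductions to the Korteweg--de Vries equation for small deflections \cite{gkke,hi} and to the (1+1)D NLS equation for hypersonic flow \cite{hyper}. The fitted theory of \cite{hek} contains both limits. Modulation equations for the time-dependent, multidimensional NLS equation have since been derived in \cite{acr,abh}. The stationary Kadomtsev--Petviashvili, or Boussinesq, modulation system was studied in \cite{bbhm}.

The status of fitting itself has also been examined. Benzoni-Gavage, Mietka, and Rodrigues \cite{bmr} analyzed the harmonic and solitary wave limits of general Hamiltonian modulation systems. They observed that fitting seems hard to justify without Riemann invariants and identified its validity as a key open problem. Kamchatnov \cite{kam} related a compatibility condition for linear wave packets to integrability. The closest result is that of Congy, El, Gavrilyuk, Hoefer, and Shyue \cite{ceghs}. For the Serre--Green--Naghdi equations, they showed that the conjugate ODE reproduces the exact solitary wave limit of the modulation equations only through second order in amplitude. That comparison takes place within the solitary wave limit, so it does not determine the simple wave across a DSW. We know of no earlier existence proof for the oblique DSW outside its integrable limits, and of no earlier proof that the Gurevich--Meshcherkin condition fails across a simple DSW.

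\Cref{sec:problem} poses the problem and states the result. \Cref{sec:properties} puts the modulation equations in symmetric form. In \cref{sec:dsw}, we construct the DSW and compute its locus and edge angles. \Cref{sec:discussion} discusses the scope of the result. Two longer calculations are given in the appendices.

\section{Problem formulation}
\label{sec:problem}

Consider $i\Psi_t=-\frac12\nabla^2\Psi+|\Psi|^2\Psi$ in the plane, with upstream density $1$ and upstream velocity $(M_1,0)$, $M_1>1$. Steady flows $\Psi=\psi(x,y)e^{-i(1+M_1^2/2)t}$ satisfy
\begin{equation}
\label{eq:nls}
-\tfrac12\nabla^2\psi+|\psi|^2\psi=\left(1+\tfrac12M_1^2\right)\psi .
\end{equation}
A uniform flow with density $\rho=c^2$ and direction $\theta$ has speed $U$ and Mach angle $\mu$, where $U^2=M_1^2+2-2c^2$ and $\sin\mu=c/U$. The dispersionless Riemann invariants are \cite{hek}
\begin{equation}
\label{eq:spm}
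s_\pm=\theta\pm\nu(c),\quad \nu=\sqrt3\tan^{-1}(\sqrt3\tan\mu)-\mu,\quad
\frac{\mathrm d\nu}{\mathrm dc}=\frac{2\sqrt{U^2-c^2}}{U^2}.
\end{equation}
Throughout, $T=\tan\mu_1=(M_1^2-1)^{-1/2}$.

\subsection{Corner Boundary Value Problem}

A wall turns the flow through the angle $\theta_2>0$ at the origin. Let $\beta$ be the polar angle. By an \emph{oblique DSW} we mean a solution of the Whitham equations for \cref{eq:nls} that depends only on $\beta$, is smooth in a wedge $\beta_2<\beta<\beta_1$ with $\beta_2>\theta_2$, and has the following limits. As $\beta\to\beta_1$, the amplitude vanishes and the mean flow tends to the upstream flow. As $\beta\to\beta_2$, the wavelength diverges and the mean flow tends to a uniform flow with direction $\theta_2$ and some sound speed $c_2$. The jump of $s_-$ across the wave is
\[
[s_-]=\theta_2-\nu(c_2)+\nu(1).
\]
The fitted theory \cite{hek} asserts that $[s_-]=0$, so that $c_2=1+b$ with $b$ defined by
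\begin{equation}
\label{eq:b}
\nu(1+b)-\nu(1)=\theta_2 .
\end{equation}
It also predicts edge angles $\beta_1^\fit$ and $\beta_2^\fit$, which we recall in \cref{sec:fitted}.

\subsection{Main Result}
\label{sec:main}

\emph{There are absolute constants $\chi_*,C_*>0$ with the following property. Let $M_1>1$ and $\theta_2>0$ satisfy
\begin{equation}
\label{eq:range}
bT^2\le\chi_*,\qquad b\le 1-C_*bT^2 .
\end{equation}
Then an oblique DSW exists, the Whitham equations are strictly hyperbolic in its interior, and
\begin{subequations}
\label{eq:main}
\begin{align}
\label{eq:main0}
[s_-]&=T^3b^4\left(J_0(b)+\Ord(bT^2)\right)>0,\\
\label{eq:main1}
\beta_1-\beta_1^\fit&=-T^3b^3\left(J_1(b)+\Ord(bT^2)\right)<0,\\
\label{eq:main2}
\beta_2-\beta_2^\fit&=-T^3b^3\left(J_2(b)+\Ord(bT^2)\right)<0 .
\end{align}
\end{subequations}
The error terms are uniform in $M_1$ and $\theta_2$. The smooth functions $J_i$ are given by the quadratures \eqref{eq:J0}, \eqref{eq:J1}, and \eqref{eq:J2}. On $[0,1]$, they satisfy $J_0\ge 8/27$ and $J_1,J_2\ge20/27$.}

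The small parameter in \cref{eq:range} is $bT^2\sim\frac12\theta_2M_1^2(M_1^2-1)^{-3/2}$. It is small for weak DSWs at any $M_1>1$. At large $M_1$, it is small for density ratios up to the cavitation value, which is close to $4$. The second condition in \cref{eq:range} only excludes cavitation, which is treated in \cref{sec:cavitation}.

\section{Properties of the stationary NLS equation}
\label{sec:properties}

The formulas in this section involve no small parameter.

\subsection{Spatially Periodic Solution}

For crests at the angle $\varphi$, set $\tv=(\cos\varphi,\sin\varphi)$, $\nv=(\sin\varphi,-\cos\varphi)$, and $X=\nv\cdot(x,y)$. The periodic solutions of \cref{eq:nls} \cite{hek} have velocity $(j/\rho)\nv+w\tv$, with constants $j$ and $w>0$, and density satisfying
\[
\rho_X^2=4R(\rho),\qquad R(p)=(p-p_1)(p-p_2)(p-p_3)=p^3-e_1p^2+e_2p-j^2 .
\]
Here $p_1\le\rho\le p_2<p_3$. We write $p_i=a_i^2$, $j=a_1a_2a_3$, and $\dot R=\mathrm dR/\mathrm dp$. Bernoulli's relation is
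\begin{equation}
\label{eq:bern}
w^2+e_1=M_1^2+2,
\end{equation}
which leaves the four parameters $a_1,a_2,a_3,\varphi$. Let $m=(p_2-p_1)/(p_3-p_1)$, and let $K$ and $E$ be the complete elliptic integrals with parameter $m$. The wavelength is $L=2K/\sqrt{p_3-p_1}$, and the mean density is
\begin{equation}
\label{eq:ell}
\orho=p_2-(p_2-p_1)\ell,\qquad \ell=\overline{\mathrm{cn}^2}=\frac{E-(1-m)K}{mK}\in\left(0,\tfrac12\right].
\end{equation}
The bound holds because $\ell$ is the mean of $\cos^2\vartheta$ with the weight $(1-m\sin^2\vartheta)^{-1/2}$. We denote the mean of $j/\rho$ by $\ou$. Since $|\psi_X|^2=\rho^2-e_1\rho+e_2$ and $\rho_{XX}=2\dot R(\rho)$ has zero mean,
\[
G\equiv\overline{|\psi_X|^2}=\tfrac13(2e_2-e_1\orho).
\]
In the harmonic limit $m=0$, the mean flow has sound speed $a_1=a_2$ and normal velocity $a_3$. In the solitary wave limit $m=1$, it has sound speed $a_2=a_3$ and normal velocity $a_1$.

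\subsection{Whitham Modulation Equations}

The modulation equations state that the wavevector $\nv/L$ and the mean velocity $\ou\nv+w\tv$ are curl free, and that the mean fluxes of mass and momentum are divergence free. Momentum is needed here because, in steady flow, the energy flux is a constant multiple of the mass flux.

The mean mass flux is $j\nv+\orho w\tv$. The momentum flux is
\[
\mathrm{Re}(\nabla\psi\otimes\nabla\psi^*)-\tfrac12\left(|\nabla\psi|^2+|\psi|^4-(M_1^2+2)|\psi|^2\right)I .
\]
Its mean $\nv\nv$, $\nv\tv$, and $\tv\tv$ components are $e_2/2$, $jw$, and $\orho w^2+e_2/2-G$. The gradient of a function of $\beta$ is parallel to $\nv+t\tv$, where from now on $t=\tan(\beta-\varphi)$. Using $\nv'=\varphi'\tv$ and $\tv'=-\varphi'\nv$, we obtain
\begin{subequations}
\label{eq:whitham}
\begin{align}
\label{eq:waves}
\varphi'+tL'/L&=0,\\
\label{eq:irrot}
w'+\ou\varphi'-t(\ou'-w\varphi')&=0,\\
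\label{eq:mass}
j'-\orho w\varphi'+t\left((\orho w)'+j\varphi'\right)&=0,\\
\label{eq:mom}
\tfrac12e_2'-2jw\varphi'+t\left((jw)'+(G-\orho w^2)\varphi'\right)&=0 .
\end{align}
\end{subequations}
A prime denotes the derivative with respect to any parameter along the simple wave. \Cref{eq:mom} is the normal momentum equation. The tangential one follows from \cref{eq:whitham} (see \cref{app:sym}).

To simplify this system, we use the combinations of the $a_i$ that appear in the Riemann invariants of the (1+1)D NLS modulation equations \cite{fl,pavlov}. Label the signed triples
\[
(a_1,a_2,a_3),\quad(a_1,-a_2,-a_3),\quad(-a_1,a_2,-a_3),\quad(-a_1,-a_2,a_3)
\]
by $\alpha=0,1,2,3$. Let $\Lambda_\alpha$, $S_\alpha$, and $j$ be the elementary symmetric functions of triple $\alpha$, and put
\begin{equation}
\label{eq:defs}
\begin{gathered}
\eta_\alpha=\Lambda_\alpha'-w\varphi',\qquad \Pi_\alpha=\Lambda_\alpha S_\alpha-j,\qquad \xi_\alpha=-\frac{\orho+S_\alpha}{\Pi_\alpha},\\
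N_{\alpha k}=G+j(\Lambda_\alpha+\Lambda_k)+\orho\Lambda_\alpha\Lambda_k .
\end{gathered}
\end{equation}
We show in \cref{app:sym} that, for $0<m<1$ and $t\neq0$, \cref{eq:whitham} is equivalent to the symmetric eigenvalue problem
\begin{equation}
\label{eq:pencil}
\Pi_\alpha(\xi-\xi_\alpha)\eta_\alpha=\frac1{4w^2}\sum_{k=0}^3N_{\alpha k}\eta_k,\qquad \xi=\frac1{w\tan(\beta-\varphi)} .
\end{equation}
A simple wave is an integral curve of an eigenvector field of \cref{eq:pencil} along which $\beta$ is strictly monotone.

\subsection{Dispersionless Regime}
\label{sec:fitted}

Resolve a uniform flow into the components $u=U\sin(\varphi-\theta)$ and $w=U\cos(\varphi-\theta)$. Put $w_c=\sqrt{U^2-c^2}$ and $\gamma=\varphi-\theta-\mu$. Differentiating $s_-=\varphi-\sin^{-1}(u/U)-\nu(c)$ gives
\begin{equation}
\label{eq:ds}
w\ud s_-=w\ud\varphi-\mathrm du-2\cos\gamma\ud c,\qquad \sin\gamma=\frac{u^2-c^2}{uw_c+cw}.
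\end{equation}

We can now state the fitted edge relations of \cite{hek} in these variables. Stationary linear waves have wavenumber $2\sqrt{u^2-c^2}$, and the conjugate wavenumber is $2\sqrt{c^2-u^2}$. Each fitting ODE says that, with $s_-$ constant, the increment of the corresponding wavevector is normal to the Mach line at the angle $\theta+\mu$. In both cases, this reads $\mathrm d\varphi=-\tan\gamma\,(u\ud u-c\ud c)/(u^2-c^2)$. With \cref{eq:ds}, it becomes
\begin{equation}
\label{eq:fit}
\mathrm du+2\cos\gamma\ud c+\frac{w\,(u\ud u-c\ud c)}{(uw_c+cw)\cos\gamma}=0 .
\end{equation}
Let $u_1^\fit(c_2)$ be the value at $c=1$ of the solution through $u=c=c_2$. Let $u_2^\fit(c_2)$ be the value at $c=c_2$ of the solution through $u=c=1$. In terms of the normal velocities $u_1$ and $u_2$ at the two edges, the group velocity direction and the soliton angle are
\begin{equation}
\label{eq:angles}
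\beta_1=\sin^{-1}\frac{u_1}{M_1}+\tan^{-1}\frac{u_1-1/u_1}{\sqrt{M_1^2-u_1^2}},\qquad
\beta_2=\theta_2+\sin^{-1}\frac{u_2}{U(c_2)} .
\end{equation}
The fitted angles $\beta_i^\fit$ result from taking $c_2=1+b$ and $u_i=u_i^\fit(1+b)$.

\section{Oblique DSWs}
\label{sec:dsw}

We first solve \cref{eq:pencil} with estimates that hold up to both edges. This gives a family of DSWs depending smoothly on an amplitude $\eps$ and on $\chi=\eps T^2$. We then compare it with the fitted theory on the two boundaries $\eps=0$ (transonic) and $\chi=0$ (hypersonic), which together determine the leading corrections.

\subsection{Characteristic Structure}
\label{sec:char}

We use $m$, $g=a_1+a_2$, and $\Delta=a_3-a_1$ as coordinates, with $1\le g\le3$ and $\Delta$ bounded. Then $a_2+a_3=g+\Delta$, and
\begin{equation}
\label{eq:AB}
\begin{gathered}
h\equiv a_1+a_3=\frac{g(g+\Delta)}{g+m\Delta},\qquad D\equiv p_3-p_1=h\Delta,\\
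A\equiv a_2-a_1=\frac{mD}{g},\qquad B\equiv a_3-a_2=\frac{(1-m)D}{g+\Delta}.
\end{gathered}
\end{equation}
These formulas and \cref{eq:pencil} continue smoothly to $a_1\le0$. Also let
\[
\lambda=\frac{1-m}{\ell}=\frac{K}{2\,\mathrm dK/\mathrm dm}.
\]

The coefficients are not smooth at $m=1$, so we need a suitable class of functions. Call a smooth function of $m\in[0,1)$ and of parameters in a compact box \emph{regular} if each of its parameter derivatives $f$, of any order including zero, has $|f|+(1-m)|\partial_mf|$ bounded. Call it a \emph{unit} if it also has a positive lower bound. Sums and products of regular functions are regular, as are reciprocals of units. We write $\Oreg(f)$ for $f$ times a regular function, and $f_1\doteq f_2$ if $f_1/f_2$ is a unit.

Since $K\sim-\frac12\ln(1-m)$ as $m\to1$, and $\ell(0)=\frac12$, the functions $\ell$, $\lambda$, and $(1-2\ell)/m$ are regular. Moreover,
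\begin{equation}
\label{eq:elliptic}
1-\lambda(1-\ell)=\frac{(2-m)E-2(1-m)K}{E-(1-m)K}\doteq m .
\end{equation}
Indeed, the numerator and denominator vanish at $m=0$, tend to $1$ at $m=1$, and have the derivatives $\frac32(K-E)$ and $\frac12K$.

From \cref{eq:defs},
\[
\Pi_0=gh(g+\Delta),\quad\Pi_1=-A\Delta(g+\Delta),\quad\Pi_2=ABh,\quad\Pi_3=-B\Delta g,
\]
where $A\doteq\Delta m$ and $B\doteq\Delta\ell\lambda$, and
\begin{equation}
\label{eq:xis}
\begin{aligned}
\xi_0&=-\frac1h\left(1-\frac{A\ell}{g+\Delta}\right),&
\xi_1&=\frac1{g+\Delta}+\frac{g(1-\ell)}{\Delta(g+\Delta)},\\
\xi_2&=\frac1h+\frac{g(g+\Delta)}{\Delta h^2\lambda},&
\xi_3&=-\frac1\Delta-\frac{m(g+\Delta)}{g\Delta\lambda}.
\end{aligned}
\end{equation}
In particular,
\[
\xi_2-\xi_1=\frac{A}{h(g+\Delta)}+\frac{g\left[(1+m\Delta/g)^2-\lambda(1-\ell)\right]}{\Delta(g+\Delta)\lambda}.
\]
Together with \cref{eq:elliptic}, these formulas give the gaps
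\begin{equation}
\label{eq:gaps}
\xi_2\doteq\xi_2-\xi_0\doteq\xi_2-\xi_3\doteq\frac1{\Delta\lambda},\qquad \xi_2-\xi_1\doteq\frac m{\Delta\lambda}.
\end{equation}

The key point is that the coupling $N_{\alpha k}$ degenerates at the edges at matching rates. With $f_\alpha=j+\orho\Lambda_\alpha$, we have
\begin{equation}
\label{eq:N}
\orho N_{\alpha k}=f_\alpha f_k+V,\qquad V=\orho G-j^2=R(\orho)-\tfrac13\orho\dot R(\orho).
\end{equation}
Here $\orho\ge g^2/4$ is a unit, $f_0$ is regular, and
\begin{gather*}
f_2=(h-a_2)Dm\ell-a_2AB=\Oreg(\Delta m\ell),\\
f_1=f_2-2\orho A=\Oreg(\Delta m),\qquad f_3=f_2+2\orho B=\Oreg(\Delta\ell).
\end{gather*}
The differences $\orho-p_i$ equal $Dm(1-\ell)$, $-Dm\ell$, and $-D\ell(m+\lambda)$. The first two sum to $Dm(1-2\ell)=\Oreg(\Delta m^2)$, so $V=\Oreg(\Delta^2m^2\ell)$.

Introduce the weights $(\omega_0,\dots,\omega_3)=(\Delta m,1,1,m)$ and set $\eta_\alpha=\omega_\alpha y_\alpha$. By \cref{eq:N}, $\omega_\alpha\omega_kN_{\alpha k}=\Oreg(\Delta^2m^2)$, with an extra factor $\ell$ when $\alpha=2$ or $3$. Dividing \cref{eq:pencil} by $\Pi_\alpha\omega_\alpha$ therefore gives
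\begin{equation}
\label{eq:weighted}
(\xi-\xi_\alpha)y_\alpha=\frac{r_\alpha}{w^2}\sum_{k=0}^3\Oreg(1)\,y_k,\qquad (r_0,\dots,r_3)=\left(1,\,m,\,\frac m\lambda,\,\frac1\lambda\right).
\end{equation}

Suppose that $\kappa=\Delta/w^2$ is small. Put $y_2=1$ and $\xi=\xi_2+m\zeta/(\Delta\lambda)$. By \cref{eq:gaps}, the system \cref{eq:weighted} takes the form $(\zeta,y_0,y_1,y_3)=\kappa\,\mathcal G$, where $\mathcal G$ is regular with $g$, $\Delta$, and the small unknowns as parameters. This is a contraction, uniformly in $m$. Its unique small solution is $\Oreg(\kappa)$, as implicit differentiation shows. We have thus found an eigenpair with
\begin{equation}
\label{eq:eigen}
\xi=\xi_2\left(1+\Oreg(\kappa m)\right),\qquad \eta_0=\Oreg(\kappa\Delta)\,\eta_2,\qquad \eta_{1},\eta_3=\Oreg(\kappa)\,\eta_2 .
\end{equation}
To first order in $\kappa$, it is given by
\begin{equation}
\label{eq:first}
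\eta_\alpha=\frac{N_{\alpha2}}{4w^2\Pi_\alpha(\xi_2-\xi_\alpha)}\,\eta_2,\qquad\alpha\ne2 .
\end{equation}

The same estimates give strict hyperbolicity when $a_1\ge0$ and $0<m<1$. By \cref{eq:xis}, $\Delta(\xi_1-\xi_0)$ has a positive lower bound. So does $\Delta\lambda(\xi_0-\xi_3)\ge2a_1\lambda/h+m$, because $2a_1=g-\Ord(m)$ and $\lambda(0)=2$. Hence $\xi_3<\xi_0<\xi_1<\xi_2$, and the Gershgorin discs of \cref{eq:weighted}, of radii $\Ord(r_\alpha/w^2)$, are disjoint for small $\kappa$. Each contains exactly one eigenvalue, which must be real.

\subsection{Simple Oblique DSW}
\label{sec:exist}

We parametrize the integral curves of \cref{eq:eigen} by $m$. From \cref{eq:defs},
\begin{equation}
\label{eq:ode}
g'=\frac{\eta_0-\eta_3}2,\quad\Delta'=\frac{\eta_3-\eta_1}2,\quad A'=\frac{\eta_2-\eta_1}2,\quad\varphi'=-\frac1{4w}\sum_{\alpha=0}^3\eta_\alpha .
\end{equation}
By \cref{eq:AB}, $\partial_mA\doteq\Delta$. The third equation, with $m'=1$, thus fixes the normalization $\eta_2\doteq\Delta$. We start on the upstream flow, with
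\[
g=2,\qquad\Delta=2\eps,\qquad u_1=M_1\sin\varphi=1+2\eps\qquad\text{at }m=0 .
\]
Fix any $\eps_*$, let $0<\eps\le\eps_*$, and put $\chi=\eps T^2$. Rescale by $g=2+\eps\hat g$ and $\Delta=\eps\hat\Delta$. Near $(\hat g,\hat\Delta)=(0,2)$, \cref{eq:bern} gives $T^2w^2=1+\Oreg(\chi)$, so $\kappa\doteq\chi$. The first two equations in \cref{eq:ode} become
\[
(\hat g,\hat\Delta)'=\chi\,\mathcal H(m;\hat g,\hat\Delta,\eps,\chi),
\]
where $\mathcal H$ is regular up to and including $\eps=0$ and $\chi=0$. For small $\chi$, the unique solution stays within $\Ord(\chi)$ of $(0,2)$ on all of $[0,1)$ and has a limit at $m=1$. By Gronwall's inequality, all its derivatives in $(\eps,\chi)$ are bounded uniformly in $m$. Thus the solution is regular. Its end values, and integrals of regular functions along it, are smooth in $(\eps,\chi)$ on a closed rectangle $[0,\eps_*]\times[0,\chi_0]$. At $m=1$,
\begin{equation}
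\label{eq:end}
c_2=\frac{g+\Delta}2=1+\eps+\Oreg(\eps\chi),\qquad u_2=\frac{g-\Delta}2=1-\eps+\Oreg(\eps\chi).
\end{equation}

It remains to prove that $\beta=\varphi+\cot^{-1}(w\xi)$ is monotone. By \cref{eq:eigen,eq:ode}, $\varphi'<0$. Next, $K$ is an integral of strictly log-convex functions of $m$, so $(\ln K)''>0$ and $-(\ln\lambda)'>0$. Also $-(1-m)(\ln\lambda)'\to1$ as $m\to1$. Since $\partial_mh\le0$, \cref{eq:xis} gives $\partial_m\ln\xi_2\ge C_0/(1-m)$ for some constant $C_0>0$. The variation of $g$, $\Delta$, and $w$ and the correction in \cref{eq:eigen} contribute $\Ord(\chi)/(1-m)$ to $(\ln w\xi)'$. Hence $w\xi$ increases, and $\beta'<0$ for small $\chi$.

The curve is therefore a simple wave joining the harmonic limit to the solitary wave limit. At $m=0$, we have $\xi=\xi_2=u_1/(u_1^2-1)$, and $\xi\to\infty$ as $m\to1$. So the edge angles are given by \cref{eq:angles}, with $\theta_2$ the direction of the final mean flow. Finally, $a_1'=(g'-A')/2<0$. If $u_2>0$, the density is positive throughout and $\beta_2>\theta_2$, so the wave is an oblique DSW.

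\subsection{Transonic Regime}
\label{sec:defects}

From here until \cref{sec:cavitation}, we take $\eps_*=3/2$. To follow $s_-$ through the DSW, associate with each periodic wave the uniform flow with $c=a_2$, $u=h-a_2$, and the same $\varphi$. Its tangential velocity is $w_*=(w^2+2AB)^{1/2}$, and it coincides with the mean flow at both edges. Since $u+2c=\Lambda_0$, \cref{eq:ds} gives the exact jump condition
\begin{equation}
\label{eq:jump}
[s_-]=\int_0^1\frac{-\eta_0+(w_*-w)\varphi'+2(1-\cos\gamma)a_2'}{w_*}\ud m .
\end{equation}
Integrating $(g+\Delta)'$ and $g'$ gives the exact edge relations
\begin{equation}
\label{eq:edges}
u_1=2c_2-1+\frac12\int_0^1(\eta_1-\eta_0)\ud m,\qquad u_2=2-c_2+\frac12\int_0^1(\eta_0-\eta_3)\ud m .
\end{equation}
We measure the errors of the fitted theory by $F_0$, $F_1$, and $F_2$, where
\begin{equation}
\label{eq:F}
[s_-]=T^3\eps^3F_0(\eps,\chi),\qquad u_i-u_i^\fit(c_2)=T^2\eps^2F_i(\eps,\chi),\quad i=1,2 .
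\end{equation}

These three functions are smooth on the closed rectangle. For $F_0$, note that $u+c=h$ and $u-c=B-A$, so $\sin\gamma=T(B-A)(1+\Oreg(\chi))$. This is small, and $\cos\gamma>0$ by continuity from $m=0$. Each term of the numerator in \cref{eq:jump} is then $\Oreg(T^2\eps^3)$, and $1/w_*\doteq T$. For $F_1$ and $F_2$, scale $u-1$ and $c-1$ by $c_2-1$ in \cref{eq:fit}. The resulting ODE is smooth in the parameters $c_2-1$ and $(c_2-1)T^2$. When the latter vanishes, it reduces to $(2u+c)\ud(u+c)=0$, with $2u+c$ bounded below. Hence
\begin{equation}
\label{eq:fitsmooth}
u_1^\fit=2c_2-1+T^2(c_2-1)^2\Phi_1,\qquad u_2^\fit=2-c_2+T^2(c_2-1)^2\Phi_2,
\end{equation}
with $\Phi_1$ and $\Phi_2$ smooth in those two parameters. The integrands in \cref{eq:edges} are $\Oreg(T^2\eps^2)$, which proves the claim.

The limit $\eps\to0$ at fixed $\chi>0$ is transonic, since $M_1^2=1+\eps/\chi$. In \cref{app:trans}, we find Riemann invariants for the limiting system and deduce that fitting is exact there:
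\begin{equation}
\label{eq:vanish}
F_0(0,\chi)=F_1(0,\chi)=F_2(0,\chi)=0 .
\end{equation}
Thus each $F_i/\eps$ is smooth, and
\begin{equation}
\label{eq:taylor}
F_i(\eps,\chi)=F_i(\eps,0)+\Ord(\eps\chi).
\end{equation}
The leading corrections at every Mach number can therefore be computed at $\chi=0$.

\subsection{Hypersonic Regime}

At $\chi=0$, we have $g=2$ and $\Delta=2\eps$, and we recover the DSW of \cite{hyper}. It can be parametrized by $0\le\sigma\le1$:
\begin{equation}
\label{eq:curve}
a_1=1-\eps\sigma,\quad a_2=1+\eps\sigma,\quad a_3=1+\eps(2-\sigma),\quad m=\frac{\sigma}{1+\eps(1-\sigma)} .
\end{equation}
Along it, $A=2\eps\sigma$, $B=2\eps(1-\sigma)$, $h=2+B$, $w\varphi'=-a_2'$, and $\eta_2=4a_2'$.

To evaluate \cref{eq:first}, put $H=(p_2+a_1a_3)(p_2-\orho)-\dot R(p_2)$. Expanding \cref{eq:defs} gives
\[
N_{02}=\tfrac23\left[2h^2(p_2-\orho)-H\right],\qquad \Pi_0(\xi_2-\xi_0)=\frac{2H}{AB}.
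\]
These are algebraic identities in $a_1,a_2,a_3,\orho$. Replacing $(a_1,a_2,a_3)$ by $(a_1,-a_3,-a_2)$ or by $(-a_2,-a_1,a_3)$ fixes the index $2$ and changes the index $0$ to $1$ or $3$, respectively. So, to first order in $T^2$,
\begin{equation}
\label{eq:etas}
(\eta_0,\eta_1,\eta_3)=\tfrac13T^2a_2'\,\bigl(AB(q_0-1),\ hB(1-q_1),\ hA(q_3-1)\bigr),
\end{equation}
where
\begin{equation}
\label{eq:q}
\begin{gathered}
q_0=\frac{2h^2}{p_2+a_1a_3+\dot R(p_2)/(\orho-p_2)},\qquad
q_1=\frac{2A^2}{p_3-a_1a_2+\dot R(p_3)/(\orho-p_3)},\\
q_3=\frac{2B^2}{p_1-a_2a_3+\dot R(p_1)/(\orho-p_1)} .
\end{gathered}
\end{equation}
With these evaluated on \cref{eq:curve}, define
\begin{gather}
\label{eq:J0}
J_0(\eps)=\frac4{3\eps}\int_0^1\sigma(1-\sigma)(4-q_0)\ud\sigma,\\
Q_1(\eps)=\frac1{3\eps}\int_0^1(1-\sigma)hq_1\ud\sigma,\qquad Q_3(\eps)=\frac1{3\eps}\int_0^1\sigma hq_3\ud\sigma .\notag
\end{gather}
Integrating \cref{eq:etas}, we find that, as $T\to0$,
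\begin{equation}
\label{eq:ints}
\begin{aligned}
T^{-2}\textstyle\int_0^1\eta_0\ud m&\to\tfrac23\eps^3-\eps^4J_0,\\
T^{-2}\textstyle\int_0^1\eta_1\ud m&\to\tfrac23\eps^2+\tfrac49\eps^3-2\eps^3Q_1,\\
T^{-2}\textstyle\int_0^1\eta_3\ud m&\to-\tfrac23\eps^2-\tfrac29\eps^3+2\eps^3Q_3 .
\end{aligned}
\end{equation}

The signs in \cref{eq:main} will follow from three bounds:
\begin{equation}
\label{eq:bounds}
J_0\ge\frac8{9(1+2\eps)},\qquad Q_1\ge\frac{20}{9(1+\eps)},\qquad Q_3\ge0 .
\end{equation}
For the first, \cref{eq:ell} gives $\dot R(p_2)/(\orho-p_2)=(p_3-p_2)/\ell\ge2(p_3-p_2)$. Hence
\[
4h^2/q_0\ge h^2+3p_3-2p_2-p_1\ge h^2+h\Delta,
\]
and $4-q_0\ge4\Delta/(h+\Delta)\ge4\eps/(1+2\eps)$. Integration gives the bound on $J_0$.

For the second, the denominator of $q_1$ equals $-hB\Pi_1(\xi_2-\xi_1)/(2p_3-2\orho)$, which is positive by \cref{eq:gaps}. Put $Y=p_3-(p_1+p_2)/2$. On \cref{eq:curve}, we have $p_3-a_1a_2=Y+A^2/2$, $\dot R(p_3)=Y^2-A^2$, and $p_3-\orho\le Y$. The denominator is therefore at most $A^2(1/2+1/Y)$. Since $Y\ge2\eps(2-\sigma)$,
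\[
hq_1\ge8\eps(2-\sigma)\frac{1+\eps(1-\sigma)}{1+\eps(2-\sigma)}\ge\frac{8\eps(2-\sigma)}{1+\eps}.
\]
Integration gives the bound on $Q_1$.

For the third, $\dot R(p_1)/(\orho-p_1)=D/(1-\ell)>a_2a_3-p_1$, so $q_3\ge0$.

\subsection{DSW Locus}

At $\chi=0$, the last two terms of the numerator in \cref{eq:jump}, divided by $T^2$, sum to $\left((B-A)^2-AB\right)a_2'$. This integrates to $\frac23\eps^3$ and cancels the cubic term that $\eta_0$ contributes through \cref{eq:ints}. So $F_0(\eps,0)=\eps J_0(\eps)$, and \cref{eq:taylor} gives the locus
\begin{equation}
\label{eq:locus}
\theta_2=\nu(c_2)-\nu(1)+T^3\eps^4\left(J_0(\eps)+\Oreg(\chi)\right).
\end{equation}

We now pass from $\eps$ to the corner angle. For $|c-1|\le2\eps$, \cref{eq:spm} gives $\mathrm d\nu/\mathrm dc=2T(1+T^2)^{-1}(1+\Ord(\chi))$. Differentiate \cref{eq:locus} at fixed $T$, using \cref{eq:end} and $T^2(1+T^2)\eps^3=\Ord(\chi)$. The result is
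\[
\frac{\mathrm d\theta_2}{\mathrm d\eps}=\frac{2T}{1+T^2}\left(1+\Ord(\chi)\right).
\]
Thus $\theta_2$ increases strictly with $\eps$, and $b=\eps(1+\Ord(\chi))$ by \cref{eq:b}. For small $\chi_*$, each corner satisfying \cref{eq:range} corresponds to exactly one member of our family. By \cref{eq:end}, $u_2=1-b+\Ord(bT^2)$, which is positive if $C_*$ is large enough. This proves existence and \cref{eq:main0}. The bound on $J_0$ follows from \cref{eq:bounds}.

Comparing \cref{eq:locus} with \cref{eq:b}, we also obtain
\begin{equation}
\label{eq:c2}
c_2-(1+b)=-\tfrac12T^2(1+T^2)b^4\left(J_0(b)+\Ord(bT^2)\right).
\end{equation}
The fitted theory therefore overestimates the downstream density.

\subsection{Harmonic Wave Edge Angle}

For small $T$, we have $2\cos\gamma=2-T^2(u-c)^2+\Ord(T^4)$. To the same order, the coefficient of $u\ud u-c\ud c$ in \cref{eq:fit} is $\left(1-\frac12T^2c(u-c)\right)/(u+c)$. The fitting ODE becomes
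\begin{equation}
\label{eq:fit1}
\frac{\mathrm d(u+c)}{\mathrm dc}=T^2\,\frac{(u^2-c^2)(2u-3c)}{2(2u+c)}+\Ord(T^4).
\end{equation}
Integrating from $c=c_2$ to $c=1$ along $u+c=2c_2$ gives, at $\chi=0$,
\[
\Phi_1=\frac{1+\eps}3-\eps P_1(\eps),\qquad P_1(\eps)=\frac{32}3\int_0^1\frac{(1+\eps)\sigma^2\ud\sigma}{3+3\eps+\eps\sigma}\le\frac{32}{27}.
\]
With \cref{eq:edges,eq:ints}, this yields
\[
F_1(\eps,0)=-\eps\left(Q_1+\tfrac49-P_1-\tfrac12\eps J_0\right).
\]
The function $F_1$ compares the two theories at equal $c_2$. To compare them at equal $\theta_2$, we add $u_1^\fit(c_2)-u_1^\fit(1+b)$. By \cref{eq:fitsmooth,eq:c2}, this is $-T^2b^3(bJ_0+\Ord(bT^2))$. Finally, \cref{eq:angles} gives $\mathrm d\beta_1/\mathrm du_1=T(2+u_1^{-2})(1+\Ord(\chi))$. We arrive at \cref{eq:main1}, with
\begin{equation}
\label{eq:J1}
J_1(b)=\left(2+\frac1{(1+2b)^2}\right)\left(Q_1(b)+\frac49-P_1(b)+\frac b2J_0(b)\right).
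\end{equation}
For $b\le1$, \cref{eq:bounds} shows that the second factor is at least $\frac{10}9+\frac49-\frac{32}{27}=\frac{10}{27}$. Hence $J_1\ge20/27$.

\subsection{Solitary Wave Edge Angle}

Integrating \cref{eq:fit1} from $c=1$ to $c=c_2$ along $u+c=2$ gives, at $\chi=0$,
\[
\Phi_2=\frac13+\eps P_2(\eps),\qquad P_2(\eps)=\frac{32}3\int_0^1\frac{\sigma^2\ud\sigma}{3-\eps\sigma}\ge\frac{32}{27}.
\]
With \cref{eq:edges,eq:ints}, this yields
\[
F_2(\eps,0)=-\eps\left(Q_3-\tfrac49+P_2+\tfrac12\eps J_0\right).
\]
This time, $u_2^\fit(c_2)-u_2^\fit(1+b)=T^2b^3\left(\frac12bJ_0+\Ord(bT^2)\right)$, which cancels the term containing $J_0$. From \cref{eq:angles}, $\partial\beta_2/\partial u_2=T(1+\Ord(\chi))$ and $\partial\beta_2/\partial c_2=\Ord(T^3/(1+T^2))$. By \cref{eq:c2}, the explicit dependence on $c_2$ contributes only $\Ord(T^5b^4)$. We obtain \cref{eq:main2}, with
\begin{equation}
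\label{eq:J2}
J_2(b)=Q_3(b)+P_2(b)-\frac49\ge\frac{20}{27}.
\end{equation}
This completes the proof of the result stated in \cref{sec:main}.

\subsection{Small Amplitude Regime}

As $\eps\to0$, we have $\sigma\to m$, and \cref{eq:q} gives
\begin{gather*}
\frac{4-q_0}\eps\to4(2m-1)+8\lambda,\qquad \frac{q_1}\eps\to\frac{4m^2E}{(2-m)E-2(1-m)K},\\
\frac{q_3}\eps\to\frac{4(1-m)^2(K-E)}{(1+m)E-(1-m)K}.
\end{gather*}
Regularity allows us to take the limits under the integrals. We find $J_0(0)=\frac{32}3I_0$, $J_1(0)=8\left(I_1-\frac5{18}\right)$, and $J_2(0)=\frac83\left(I_2+\frac5{18}\right)$, where
\begin{gather*}
I_0=\int_0^1\frac{m^2(1-m)^2K}{E-(1-m)K}\ud m,\qquad I_1=\int_0^1\frac{m^2(1-m)E}{(2-m)E-2(1-m)K}\ud m,\\
I_2=\int_0^1\frac{m(1-m)^2(K-E)}{(1+m)E-(1-m)K}\ud m .
\end{gather*}
By \cref{eq:ell,eq:bounds}, $I_0\ge1/6$, $I_1\ge5/6$, and $I_2\ge0$. Since $Tb=\frac12\theta_2\sec^2\mu_1+\Ord(\theta_2^2)$, we have, for each fixed $M_1>1$,
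\begin{equation}
\label{eq:weak}
\begin{aligned}
{[s_-]}&=\tfrac23I_0\cot\mu_1\sec^8\mu_1\;\theta_2^4+\Ord(\theta_2^5),\\
\beta_1&=\beta_1^\fit-\left(I_1-\tfrac5{18}\right)\sec^6\mu_1\;\theta_2^3+\Ord(\theta_2^4),\\
\beta_2&=\beta_2^\fit-\tfrac13\left(I_2+\tfrac5{18}\right)\sec^6\mu_1\;\theta_2^3+\Ord(\theta_2^4).
\end{aligned}
\end{equation}
The fitted locus is thus correct through third order in $\theta_2$, and the fitted angles through second order. Neither is correct at the next order for any $M_1$.

\subsection{Cavitation}
\label{sec:cavitation}

Corners beyond the cavitation threshold lie outside the fitted theory of \cite{hek}. In the hypersonic limit, the DSW is then truncated and followed by an unmodulated wavetrain \cite{hyper}. The construction of \cref{sec:exist}, in which $\eps_*$ is arbitrary, shows that this structure persists at finite Mach number.

Suppose that $u_2<0$. Since $a_1$ decreases strictly, it vanishes at a unique $m_*<1$. Stop the simple wave there, and continue it by the constant modulation state for $\varphi(m_*)<\beta<\beta(m_*)$. This sector is nonempty because $\xi>0$. The wavetrain in it has $j=0$, so the flow is tangent to a wall at the angle $\theta_2=\varphi(m_*)$. This angle is continuous in $\eps$ and agrees with the earlier $\theta_2$ when $u_2=0$. By \cref{eq:curve}, it equals $2\eps T(1+\Ord(\chi))$. The intermediate value theorem now gives the following conclusion. For any bound on $M_1\theta_2$, every corner within that bound has a complete or truncated modulation solution once $M_1$ is large enough.

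\section{Discussion and conclusion}
\label{sec:discussion}

We have proved that the simple wave assumed in \cite{hek} exists in the range \cref{eq:range}, and we have found the leading correction to its locus and to each edge angle. The corrections are of high order, which is consistent with the good agreement with simulations reported in \cite{hek}. They are nevertheless nonzero for arbitrarily weak DSWs, where the modulation equations are strictly hyperbolic and the simple wave is monotone. The fitting rules therefore do not follow from those hypotheses. In particular, no continuous function of the modulation parameters that reduces to $s_-$ at both edges can be constant along these simple waves. For the steady NLS equation, this answers the question about fitting raised in \cite{bmr}.

The results concern the Whitham equations. We have not proved that solutions of the NLS equation approach the modulation solution, and we have not addressed the transverse instability studied in \cite{hi,hek}. The constants $\chi_*$ and $C_*$ have not been estimated. The eigenvalue problem \cref{eq:pencil} requires no smallness, so it can replace the fitting ODEs at any corner angle for which the simple wave exists. Existence up to the sonic angle remains open.

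\appendix

\section{Simple Wave Equations}
\label{app:sym}

Write $L=\oint\mathrm d\rho/(2\sqrt R)$, with a contour around $[p_1,p_2]$. The integrals for $L\orho$ and $L\ou$ have the extra factors $\rho$ and $j/\rho$. With $\partial_i=\partial/\partial p_i$,
\begin{equation}
\label{eq:derivs}
\partial_iL=\frac{(\orho-p_i)L}{2\dot R(p_i)},\qquad\partial_i(L\orho)=\frac L2+p_i\,\partial_iL,\qquad\partial_i(L\ou)=\frac j{p_i}\,\partial_iL .
\end{equation}
The last two follow by differentiating under the integral and using partial fractions. The first follows by integrating
\[
\frac{\mathrm d}{\mathrm d\rho}\frac{\sqrt R}{\rho-p_i}=\frac1{2\sqrt R}\left(\rho-p_i-\frac{\dot R(p_i)}{\rho-p_i}\right)
\]
around the contour.

We need two identities, valid for each $\alpha$, whose index we drop:
\begin{subequations}
\label{eq:ids}
\begin{gather}
\label{eq:id1}
\tfrac12e_2'+\Lambda j'+\tfrac12Se_1'=\Pi\Lambda',\\
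\label{eq:id2}
j'+\frac{2jL'+\Lambda(L\orho)'+S(L\ou)'}L=(\orho+S)\Lambda'+\Pi\frac{L'}L .
\end{gather}
\end{subequations}
The first follows from $e_1=\Lambda^2-2S$ and $e_2=S^2-2\Lambda j$. For the second, symmetry reduces the task to comparing the coefficients of $p_1'$ for $\alpha=0$. We have
\[
a_1\left(2j+\Lambda p_1+Sj/p_1\right)=(p_1+S)(p_1+a_2a_3)=\dot R(p_1)+a_1\Pi .
\]
By \cref{eq:derivs}, both coefficients therefore equal
\[
\frac{p_1+S}{a_1}\left(\frac12+(p_1+a_2a_3)\frac{\partial_1L}L\right).
\]

Now put $v=wt=1/\xi$. \Cref{eq:waves} is $\mathcal W\equiv w\varphi'+vL'/L=0$. Using it and $ww'=-e_1'/2$, the other three equations in \cref{eq:whitham} become
\begin{align*}
\tfrac12e_1'+v(L\ou)'/L-vw\varphi'&=0,\\
j'+v(L\orho)'/L&=vw^{-2}\left(\tfrac12\orho e_1'-jw\varphi'\right),\\
\tfrac12e_2'+v(j'+2jL'/L)-v\orho w\varphi'&=vw^{-2}\left(\tfrac12je_1'-Gw\varphi'\right).
\end{align*}
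Multiply them by $S_\alpha$, $\Lambda_\alpha$, and $1$, and add. By \cref{eq:ids},
\[
\left(\Pi_\alpha+v(\orho+S_\alpha)\right)\eta_\alpha+\Pi_\alpha\mathcal W=\frac v{w^2}\left(\tfrac12(j+\orho\Lambda_\alpha)e_1'-(G+j\Lambda_\alpha)w\varphi'\right).
\]
Since $\sum\Lambda_k=0$ and $\sum\Lambda_k^2=4e_1$, we have $w\varphi'=-\frac14\sum\eta_k$ and $\frac12e_1'=\frac14\sum\Lambda_k\eta_k$. This gives \cref{eq:pencil}. The multipliers $1$, $\Lambda_\alpha$, $S_\alpha$, and $\Pi_\alpha$ are polynomials of degrees $0$ through $3$ in the four distinct numbers $\Lambda_\alpha$, so the transformation is invertible.

The tangential momentum equation is
\[
(jw)'+(G-\orho w^2)\varphi'+t\left((\orho w^2+e_2/2-G)'+2jw\varphi'\right)=0 .
\]
It is the sum of \cref{eq:waves,eq:irrot,eq:mass} with the multipliers $G-j\ou$, $j$, and $w$. To check this, use the derivative of the action $L(G-j\ou)=\oint\sqrt R\ud\rho/(2\rho)$, which is $L\left(\frac12e_2'-\ou j'-\frac12\orho e_1'\right)$.

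\section{Transonic Riemann Invariants}
\label{app:trans}

Here we prove \cref{eq:vanish}. Seeking Riemann invariants as critical values of a function on an elliptic curve is an idea from the averaging theory of integrable equations \cite{ffm,krichever}. The verification below is direct.

\subsection{Limiting System}

Fix a small $\chi>0$ and let $\eps\to0$. \Cref{eq:pencil,eq:fit} are invariant under a common scaling of all velocities. A scaling by $1+\Ord(\eps)$ makes the right side of \cref{eq:bern} equal to $3$. In these units, put
\begin{gather*}
p_i=1+\eps z_i,\quad\orho=1+\eps\oz,\quad w=\eps^{1/2}W,\quad\varphi=\tfrac\pi2-w+\eps^{3/2}\Theta,\\
\xi=\hat\xi/\eps,\qquad\eta_0=\eps^2\hat\eta_0,\qquad\eta_i=\eps\hat\eta_i .
\end{gather*}
In this appendix, $i$ and $k$ run over $1,2,3$. By \cref{sec:exist}, the scaled solution converges, together with its $m$ derivative. In the limit, \cref{eq:bern,eq:defs} give
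\begin{equation}
\label{eq:hats}
\textstyle\sum z_i=-W^2,\qquad\hat\eta_i=z_i'+2WW',\qquad\hat\eta_0=-W\Theta'-\frac14\sum z_iz_i' .
\end{equation}
Let $P(z)=\prod(z-z_i)$. To leading order, $\Pi_0=8$, $\Pi_i=-\frac12\eps^2\dot P(z_i)$, $f_0=4$, $\orho+S_i=-f_i=\eps(\oz-z_i)$, and $V=-\frac13\eps^2\dot P(\oz)$. With $\Gamma=4\hat\eta_0-\sum(\oz-z_k)\hat\eta_k$, the limit of \cref{eq:pencil} is the symmetric problem
\begin{equation}
\label{eq:limit}
\begin{aligned}
8\hat\xi\hat\eta_0&=\Gamma/W^2,\\
\left(\oz-z_i-\tfrac12\hat\xi\dot P(z_i)\right)\hat\eta_i&=-\frac1{4W^2}\left((\oz-z_i)\Gamma+\tfrac13\dot P(\oz)\textstyle\sum\hat\eta_k\right).
\end{aligned}
\end{equation}
Its eigenvalues are simple for $0<m<1$, because the Gershgorin estimates of \cref{sec:char} are uniform in $\Delta$.

\subsection{Invariants}

Consider the quartic $\dot P(Z)^2+12W^2P(Z)$ for $0<m<1$. It is positive at each $z_i$ and for large $|Z|$. It is negative at the local minimum of $P$. It is also negative at $Z=z_1-W^2$, because $W^2\sim1/\chi$ is large while $z_3-z_1$ is bounded. So it has four real roots,
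\[
Z_0<Z_1<z_1<z_2<Z_2<Z_3<z_3 .
\]
Each root $Z$ gives a solution of \cref{eq:limit},
\begin{equation}
\label{eq:vec}
\hat\eta_0=\frac34,\qquad\hat\eta_i=\frac1{Z-z_i},\qquad\hat\xi=\frac{2(\oz-Z)}{\dot P(Z)} .
\end{equation}
Indeed, $\sum\hat\eta_i=-12W^2/\dot P(Z)$ and $\Gamma=6W^2\hat\xi$, which gives the first equation. The other three follow from
\begin{equation}
\label{eq:divided}
\dot P(Z)-\dot P(z)=(Z-z)\left(3(Z+z)+2W^2\right),
\end{equation}
used at $z=z_i$ and at $z=\oz$.

These four vectors are pairwise nonparallel, so they exhaust the eigenvectors. By \cref{eq:eigen}, the root belonging to the DSW is closer to $z_2$ than to $z_1$ or $z_3$. This excludes $Z_0$ and $Z_1$. It also excludes $Z_3$, since the local minimum of $P$ lies to the right of $(z_2+z_3)/2$. The DSW thus corresponds to $Z_2$. By the symmetry of \cref{eq:limit}, its tangent $\hat\eta$ is orthogonal to the other three eigenvectors with the weights $8$ and $-\frac12\dot P(z_i)$:
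\begin{equation}
\label{eq:orth}
\hat\eta_0-\frac1{12}\sum\frac{\dot P(z_i)}{Z-z_i}\hat\eta_i=0,\qquad Z=Z_0,Z_1,Z_3 .
\end{equation}

For a root $Z$, define
\[
\mathcal R=\Theta-\tfrac{13}{18}W^3-WZ-\mathcal S,\qquad\mathcal S=\frac{\dot P(Z)}{6W}.
\]
Then $3\mathcal S^2=-P(Z)$, and $Z$ is a critical point of $WZ+\mathcal S$ on this curve. We may therefore differentiate $WZ\pm\sqrt{-P(Z)/3}$ with $Z$ held fixed. Using \cref{eq:hats} and $\sum\hat\eta_i=4WW'$, we find
\[
-W\mathcal R'=\hat\eta_0+\sum\left(\frac{Z+z_i}4+\frac{W^2}6-\frac{\dot P(Z)}{12(Z-z_i)}\right)\hat\eta_i .
\]
By \cref{eq:divided}, this is the left side of \cref{eq:orth}. Hence the values $\mathcal R_0$, $\mathcal R_1$, and $\mathcal R_3$ at $Z_0$, $Z_1$, and $Z_3$ are constant across the DSW.

\subsection{Edge Values}

At either edge, $P$ has the double root $z=-W_c^2/3$, where $w_c=\eps^{1/2}W_c$. Its simple root is $z_*=-W^2-2z$. Up to additive constants, the limits of $\eps^{-3/2}\theta$ and $\eps^{-3/2}s_\pm$ are
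\[
\hat\theta=\Theta+Wz+\tfrac16W^3,\qquad\hat s_\pm=\hat\theta\mp\tfrac29W_c^3 .
\]
The quartic has the roots $Z=z_*-\frac13(W\pm W_c)^2$, at which substitution gives $\mathcal R=\hat s_\mp$. It also has the double root $Z=z$, at which $\mathcal R$ equals
\[
\mathcal Q=\hat\theta+\tfrac23WW_c^2-\tfrac89W^3 .
\]
For small $\chi$, the ratio $W/W_c$ is close to $1$. It is less than $1$ at the harmonic edge and greater than $1$ at the solitary wave edge. Ordering the roots then shows that $(\mathcal R_0,\mathcal R_1,\mathcal R_3)$ equals $(\hat s_-,\mathcal Q,\hat s_+)$ at $m=0$ and $(\hat s_-,\hat s_+,\mathcal Q)$ at $m=1$. Thus $\hat s_-$ has no jump, and $\mathcal Q$ at each edge equals $\hat s_+$ at the opposite edge.

The fitting ODE \cref{eq:fit} has the limit $(W_c+2W)\ud W=W_c\ud W_c$. With $\hat s_-$ held constant,
\[
\mathrm d\mathcal Q=\tfrac23(2W-W_c)\left(W_c\ud W_c-(W_c+2W)\ud W\right),
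\]
so this ODE conserves $\mathcal Q$. At its initial point, $W=W_c$ and $\mathcal Q=\hat s_+$. The fitted edges therefore satisfy the same relations as the true ones. Because $\partial\mathcal Q/\partial W\ne0$ for $W>W_c/2$, they have the same $W$, and hence the same $z_*$.

We conclude that $[s_-]=o(\eps^{3/2})$ and that $u_1-u_1^\fit(c_2)$ and $u_2-u_2^\fit(c_2)$ are $o(\eps)$. Since $T^2=\chi/\eps$, the definitions \cref{eq:F} give \cref{eq:vanish} for $\chi>0$. The case $\chi=0$ follows by continuity.

\end{document}
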